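\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Norm}{\mathcal{N}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\PL}{\xrightarrow{PL(2)}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}
\newcommand{\bp}{\mathbf p}\newcommand{\bq}{\mathbf q}
\newcommand{\br}{\mathbf r}\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}\newcommand{\bz}{\mathbf z}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bA}{\mathbf A}\newcommand{\bC}{\mathbf C}
\newcommand{\bH}{\mathbf H}\newcommand{\bI}{\mathbf I}
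\newcommand{\bM}{\mathbf M}\newcommand{\bO}{\mathbf O}
\newcommand{\bU}{\mathbf U}\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}

\title{A Short Proof of State Evolution for Adaptive VAMP by Resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adaptive vector approximate message passing (Adaptive VAMP) recovers a
vector from noisy linear measurements while learning the signal and noise
parameters. Fletcher, Sahraee-Ardakan, Schniter and Rangan showed that, for
right-rotationally invariant matrices, its iterates and parameter estimates
almost surely follow a scalar state evolution. We give a short,
self-contained proof of this theorem. After each multiplication by the Haar
factor of the matrix, one reflection makes that factor Haar distributed
again and independent of all that has been observed. Undoing the
reflections in reverse order shows that the original matrix nearly
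reproduces an ideal Gaussian trajectory. The proof does not use the law of
a Haar matrix under accumulated linear constraints, projections onto past
iterates, or inverses of Gram matrices. Singular covariances require no
perturbation argument.
\end{abstract}

\section{Introduction}

Suppose that an unknown vector $\bx^0$ is observed through
\begin{equation}\label{eq:model}
 \by=\bA\bx^0+\bw,\qquad \bw\sim\Norm(\mathbf 0,\theta_2^{-1}\bI),
\end{equation}
where $\bA$ is known, but the noise precision $\theta_2$ and the parameters
$\theta_1$ of the signal prior have to be learned. Approximate message
passing (AMP) \cite{DMM} is attractive for such problems because a scalar
recursion, the \emph{state evolution} (SE), describes it exactly when $\bA$
is large and i.i.d.\ Gaussian \cite{BM}. Vector AMP (VAMP) and orthogonal
AMP \cite{RSF,MP,Tak} extend this property to right-rotationally invariant
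$\bA$, and EM-VAMP \cite{FS} adds parameter learning. The main result of
Fletcher, Sahraee-Ardakan, Schniter and Rangan \cite[Theorem~1]{FSSR} is
the SE of a general algorithm of this kind, Adaptive VAMP.

The difficulty is that every iteration reuses one Haar matrix $\bV$. The
proof in \cite{FSSR} refers this difficulty to the general convergence
theorem of \cite{RSF}. That theorem, like the analyses in \cite{Tak,Fan},
rests on the conditioning method of \cite{Bol,BM}. One finds the law of
$\bV$ given all earlier products, splits the next product into a regression
term and a term on an orthogonal complement, and computes the limit of
each. The regression involves inverse Gram matrices of the iterates. If
their limits are singular, more work is needed, such as perturbing the
algorithm and then removing the perturbation \cite{BMN},
\cite[Appendix~D]{Fan}.

Other routes are now available. Lu's Householder Dice \cite{Lu} generates
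$\bV$ by reflections on a decreasing sequence of subspaces. It has been used
to derive SE results \cite{CYFCL,CO} by orthogonalizing the
$N$-dimensional iterates and identifying the resulting random coefficients
in the limit. Diagram expansions \cite{WZF,GJKP} avoid conditioning and also
give universality, but they reach Lipschitz denoisers only through
polynomial approximation. For Gaussian matrices, Reeves \cite{Ree} couples
the iterates directly to a comparison process.

This paper proves the whole of \cite[Theorem~1]{FSSR} in three short steps:
\begin{itemize}
\item \emph{A scalar model:} We realize the SE with two orthonormal lists of
scalar random variables. This is the only orthogonalization in the proof.
It does not involve $N$, and a linear dependence just means that the lists
do not grow.
\item \emph{Coupling by resampling:} We show (Theorem~\ref{thm:couple}) that
$\bV$ nearly maps a sampled copy of the first list to a sampled copy of the
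second. This needs one fact about Haar measure, which concerns a single
vector.
\item \emph{Deterministic adaptation:} The algorithm then follows the sampled
model by continuity. The learned parameters play no part in the coupling.
\end{itemize}

Several ingredients are borrowed. The plan of probing the matrix along the
comparison process, and returning to the true iterates by Lipschitz
stability, is taken from \cite{Ree}. The one-vector fact
(Lemma~\ref{lem:one}) is a form of the subgroup algorithm \cite{Ste,DS}. It
appears in random matrix theory as the partial randomness decomposition
\cite{BES}, and reflections are chosen adaptively in \cite{Lu}. The use of
Stein's lemma to obtain orthogonality is standard \cite{MP,RSF,Tak}. What
we believe to be new is the proof of Theorem~\ref{thm:couple}, which
restores a Haar matrix on the \emph{whole} space after each product and
then argues backwards in time.

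\section{VAMP with Parameter Adaptation}

For $\bu,\bv\in\R^N$ write $\avg{\bu}=N^{-1}\sum_n u_n$ and
$\avg{\bu,\bv}=N^{-1}\bu\T\bv$. Scalar functions act on vectors
componentwise. The algorithm of \cite{FSSR} is specified by a denoiser
$g_1$, a finite-dimensional statistic $\phi_1$ and a parameter update $T_1$.
We put $T_2(\mu)=1/\mu$ and abbreviate
$\lambda_{ik}=(\gamma_{ik},\hat\theta_{ik})$. Starting from
$\br_{10},\gamma_{10},\hat\theta_{10},\hat\theta_{20}$, iteration $k$
performs the input step
\begin{equation}\label{eq:in}
\begin{gathered}
 \hat\bx_{1k}=g_1(\br_{1k},\lambda_{1k}),\quad
 \alpha_{1k}=\avg{g_1'(\br_{1k},\lambda_{1k})},\quad
 \mu_{1k}=\avg{\phi_1(\br_{1k},\lambda_{1k})},\\
 \eta_{1k}=\frac{\gamma_{1k}}{\alpha_{1k}},\quad
 \gamma_{2k}=\eta_{1k}-\gamma_{1k},\quad
 \br_{2k}=\frac{\hat\bx_{1k}-\alpha_{1k}\br_{1k}}{1-\alpha_{1k}},\quad
 \hat\theta_{1,k+1}=T_1(\mu_{1k}).
\end{gathered}
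\end{equation}
A prime on a function denotes its derivative in the first argument. With
$\bC_k=(\hat\theta_{2k}\bA\T\bA+\gamma_{2k}\bI)^{-1}$, the output step is
\begin{equation}\label{eq:out}
\begin{gathered}
 \hat\bx_{2k}=\bC_k(\hat\theta_{2k}\bA\T\by+\gamma_{2k}\br_{2k}),\quad
 \alpha_{2k}=\frac{\gamma_{2k}}{N}\tr\bC_k,\quad
 \mu_{2k}=\frac{\|\by-\bA\hat\bx_{2k}\|^2+\tr(\bA\bC_k\bA\T)}{N},\\
 \eta_{2k}=\frac{\gamma_{2k}}{\alpha_{2k}},\quad
 \gamma_{1,k+1}=\eta_{2k}-\gamma_{2k},\quad
 \br_{1,k+1}=\frac{\hat\bx_{2k}-\alpha_{2k}\br_{2k}}{1-\alpha_{2k}},\quad
 \hat\theta_{2,k+1}=T_2(\mu_{2k}).
\end{gathered}
\end{equation}

\paragraph*{Error form}
Take $\bA$ to be $N\times N$, padding with zero singular values if
necessary, and write $\bA=\bU\,\mathrm{Diag}(\bs)\bV\T$. Define
\[
 \bp_k=\br_{1k}-\bx^0,\qquad \bq_k=\bV\T(\br_{2k}-\bx^0),\qquad
 \bxi=\bU\T\bw .
\]
Let $f_1(p,x,\lambda)=g_1(x+p,\lambda)-x$. For
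$\lambda=(\gamma,\theta)\in(0,\infty)^2$ let
\begin{equation}\label{eq:f2}
\begin{gathered}
 d=d(s,\lambda)=\frac{\gamma}{\theta s^2+\gamma},\qquad
 e=e(s,\lambda)=\frac{\theta s}{\theta s^2+\gamma},\\
 f_2(q,\xi,s,\lambda)=d\,q+e\,\xi,\qquad
 \phi_2(q,\xi,s,\lambda)=\Big(d\,\xi-\frac{\gamma}{\theta}\,e\,q\Big)^2
   +\frac{1-d}{\theta}.
\end{gathered}
\end{equation}
Substituting the decomposition of $\bA$ into \eqref{eq:out} gives
$\bV\T(\hat\bx_{2k}-\bx^0)=f_2(\bq_k,\bxi,\bs,\lambda_{2k})$. The components
of $\bU\T(\by-\bA\hat\bx_{2k})$ are therefore
$\xi-sf_2=d\,\xi-(\gamma/\theta)e\,q$, and the eigenvalues of
$\bA\bC_k\bA\T$ are $(1-d)/\theta$. Hence\footnote{Two misprints in
\cite{FSSR} are corrected here. Its algorithm listing has $\eta_{1k}^{-1}$
where its SE has $\eta_{1k}$. Its $\phi_2$ has the opposite sign inside the
square, which changes none of the limits below.}
\begin{equation}\label{eq:stat2}
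 \alpha_{2k}=\avg{f_2'(\bq_k,\bxi,\bs,\lambda_{2k})},\qquad
 \mu_{2k}=\avg{\phi_2(\bq_k,\bxi,\bs,\lambda_{2k})},
\end{equation}
and the errors satisfy
\begin{equation}\label{eq:err}
 \bq_k=\bV\T\,\frac{f_1(\bp_k,\bx^0,\lambda_{1k})-\alpha_{1k}\bp_k}
                   {1-\alpha_{1k}},\qquad
 \bp_{k+1}=\bV\,\frac{f_2(\bq_k,\bxi,\bs,\lambda_{2k})-\alpha_{2k}\bq_k}
                   {1-\alpha_{2k}}.
\end{equation}

\section{State Evolution for Large Systems}

\subsection{The Large System Model}\label{sec:lsl}

There is one problem for each $N$, and all limits are almost sure limits as
$N\to\infty$. Nothing is assumed about the dependence between different
$N$. The symbol $\PL$ denotes empirical convergence of components with
second moments; see Appendix~\ref{app:conv}.

The orthogonal matrix $\bU$ is deterministic. The matrix $\bV$ is Haar
distributed on the orthogonal group and independent of
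$(\bx^0,\br_{10},\bs,\bw)$, and $\bw$ is independent of $\bs$. The vectors
$\bx^0,\br_{10},\bs$ may be deterministic or random. They satisfy
\begin{equation}\label{eq:init}
 \bs\PL S,\qquad (\br_{10},\bx^0)\PL(X^0+P_0,X^0),
\end{equation}
where $S\in[0,S_{\max}]$, $\E S>0$, and $P_0\sim\Norm(0,\tau_{10})$ is
independent of $X^0$. The law of $X^0$ need not belong to the modeled
family of priors. The initial parameters may depend on all of the data,
provided that
\begin{equation}\label{eq:init2}
 (\gamma_{10},\hat\theta_{10},\hat\theta_{20})\to
 (\bar\gamma_{10},\bar\theta_{10},\bar\theta_{20}),
\end{equation}
a deterministic limit in which the precisions $\bar\gamma_{10}$ and
$\bar\theta_{20}$ are positive.

This is the model of \cite{FSSR}, with its tacit independence and
positivity conventions written out. The appendix of \cite{FSSR} starts
instead from $\br_{10}=\bx^0+\bV\bu_0$ with $\bu_0$ deterministic.
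Remark~\ref{rem:init} covers that initialization too.

\subsection{Error and Sensitivity Functions}

Let $P,Q\sim\Norm(0,\tau)$, $\Xi\sim\Norm(0,\theta_2^{-1})$, $X^0$ and $S$
be independent. The error and sensitivity functions are
\begin{align*}
 \mathcal E_1(\lambda,\tau)&=\E f_1(P,X^0,\lambda)^2, &
 \mathcal A_1(\lambda,\tau)&=\E f_1'(P,X^0,\lambda),\\
 \mathcal E_2(\lambda,\tau)&=\E f_2(Q,\Xi,S,\lambda)^2, &
 \mathcal A_2(\lambda,\tau)&=\E f_2'(Q,\Xi,S,\lambda)=\E\, d(S,\lambda).
\end{align*}
In \cite{FSSR}, $\mathcal E_2$ and $\mathcal A_2$ are defined as the
limiting mean squared error and divergence of the output estimator under
Gaussian input error. By the error form above, those limits are these
expectations.

\subsection{State Evolution Equations}

Write $\bar\lambda_{ik}=(\bar\gamma_{ik},\bar\theta_{ik})$. Take
$P_k\sim\Norm(0,\tau_{1k})$ independent of $X^0$, take
$Q_k\sim\Norm(0,\tau_{2k})$ independent of $(\Xi,S)$, and set
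$R_{1k}=X^0+P_k$. The SE equations are, for $i=1,2$,
\begin{equation}\label{eq:se}
\begin{gathered}
 \bar\alpha_{ik}=\mathcal A_i(\bar\lambda_{ik},\tau_{ik}),\qquad
 \bar\eta_{ik}=\bar\gamma_{ik}/\bar\alpha_{ik},\qquad
 \bar\theta_{i,k+1}=T_i(\bar\mu_{ik}),\\
 \bar\mu_{1k}=\E\phi_1(R_{1k},\bar\lambda_{1k}),\qquad
 \bar\mu_{2k}=\E\phi_2(Q_k,\Xi,S,\bar\lambda_{2k}),\\
 \bar\gamma_{2k}=\bar\eta_{1k}-\bar\gamma_{1k},\qquad
 \bar\gamma_{1,k+1}=\bar\eta_{2k}-\bar\gamma_{2k},\\
 \tau_{2k}=\frac{\mathcal E_1(\bar\lambda_{1k},\tau_{1k})
      -\bar\alpha_{1k}^2\tau_{1k}}{(1-\bar\alpha_{1k})^2},\qquad
 \tau_{1,k+1}=\frac{\mathcal E_2(\bar\lambda_{2k},\tau_{2k})
      -\bar\alpha_{2k}^2\tau_{2k}}{(1-\bar\alpha_{2k})^2}.
\end{gathered}
\end{equation}

\begin{theorem}[{\cite[Theorem 1]{FSSR}}]\label{thm:se}
In the model of Section~\ref{sec:lsl}, suppose that for every $k$:
\begin{enumerate}[(i)]
\item $\bar\alpha_{1k}\in(0,1)$;
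\item $\mathcal A_i$, $\mathcal E_i$ and $T_i$ are continuous at the points
where \eqref{eq:se} evaluates them;
\item $g_1$ and $g_1'$ are uniformly Lipschitz at $\bar\lambda_{1k}$;
\item $\phi_1$ is uniformly pseudo-Lipschitz of order $2$ at
$\bar\lambda_{1k}$.
\end{enumerate}
Then, almost surely, for every fixed $k\ge0$ and $i=1,2$,
\begin{align}
 (\alpha_{ik},\eta_{ik},\gamma_{ik},\mu_{ik},\hat\theta_{ik})
 &\to(\bar\alpha_{ik},\bar\eta_{ik},\bar\gamma_{ik},\bar\mu_{ik},
      \bar\theta_{ik}),\label{eq:c1}\\
 (\hat\bx_{1k},\br_{1k},\bx^0)
 &\PL\big(g_1(R_{1k},\bar\lambda_{1k}),R_{1k},X^0\big),\label{eq:c2}\\
 (\bq_k,\bxi,\bs)&\PL(Q_k,\Xi,S).\label{eq:c3}
\end{align}
\end{theorem}

The recursion \eqref{eq:se} is well defined. Indeed, if
$\bar\gamma_{1k},\bar\theta_{2k}>0$, then (i) gives $\bar\gamma_{2k}>0$.
Since $S>0$ with positive probability, $\bar\alpha_{2k}\in(0,1)$. Thus
$\bar\gamma_{1,k+1}>0$ and
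$\bar\mu_{2k}\ge(1-\bar\alpha_{2k})/\bar\theta_{2k}>0$.

Theorem~\ref{thm:se} is proved in Appendix~\ref{app:se}. The proof uses
neither the bound $S_{\max}$ nor the continuity of $\mathcal A_i$ and
$\mathcal E_i$.

\section{Gaussian Coupling by Resampling}

All that we need to know about $\bV$ is contained in one statement, which
does not mention the algorithm. Write $\bu\approx\bv$ if
$\|\bu-\bv\|^2/N\to0$ almost surely. This relation is preserved when both
sides are multiplied by the same orthogonal matrix, however that matrix
depends on $\bu$ and $\bv$.

Fix $m$. For each $N$, let $\omega$ be side information independent of the
Haar matrix $\bV$. A \emph{Gaussian sample} is a family
$\bz_1,\dots,\bz_m$ that is, for each $N$, i.i.d.\ $\Norm(\mathbf0,\bI_N)$
and independent of $\omega$. Consider measurable rules that produce from it
pairs $(\ba_t,\bb_t)$ of vectors in $\R^N$, $t=1,\dots,m$. Each index $t$
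has one of two fixed types:
\begin{itemize}
\item \emph{forward:} $\ba_t$ is a function of
$(\omega,\bz_1,\dots,\bz_{t-1})$, and $\bb_t=\bz_t$;
\item \emph{transposed:} $\bb_t$ is a function of
$(\omega,\bz_1,\dots,\bz_{t-1})$, and $\ba_t=\bz_t$.
\end{itemize}

\begin{theorem}\label{thm:couple}
Suppose that for every Gaussian sample, almost surely,
\begin{equation}\label{eq:on}
 \avg{\ba_j,\ba_t}\to\delta_{jt},\qquad
 \avg{\bb_j,\bb_t}\to\delta_{jt}\qquad(1\le j,t\le m).
\end{equation}
Then, after independent random variables are adjoined to the probability
space, there is a Gaussian sample for which $\bV\ba_t\approx\bb_t$ for
all $t$.
\end{theorem}

The proof is in Appendix~\ref{app:couple}. We read $\bz_t$ off the current
matrix and then reflect it to a fresh random direction. The reflected
matrix carries no information about $\bz_1,\dots,\bz_t$, so the next step
begins in exactly the situation of the first. To return to $\bV$, we undo
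the reflections, last one first. Up to sign and a vanishing error, the
inner product of the $j$th reflection vector with the relevant member of a
later pair is $\avg{\bb_j,\bb_t}-\avg{\ba_j,\ba_t}$. This tends to zero, so
undoing a reflection does not disturb the later pairs. That one
computation, \eqref{eq:key} below, replaces the analysis of the regression
and complement terms in a conditioning proof.

\section{Conclusions}

The SE of Adaptive VAMP follows from a one-vector symmetry of Haar measure,
Stein's lemma, and a law of large numbers for independent variables. The
dependence created by reusing the matrix is removed by a reflection at each
step, so it never has to be described. Parameter adaptation then costs only
a continuity argument. As in \cite{FSSR}, the number of iterations is fixed
and no rate of convergence is asserted.

\appendices

\section{Empirical Convergence}\label{app:conv}

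A function $h$ is \emph{pseudo-Lipschitz of order $p$} if
$\|h(\zeta)-h(\tilde\zeta)\|\le
C\|\zeta-\tilde\zeta\|(1+\|\zeta\|^{p-1}+\|\tilde\zeta\|^{p-1})$.
Following \cite{FSSR}, $h(\zeta,\lambda)$ is \emph{uniformly}
pseudo-Lipschitz of order $p$ at $\bar\lambda$ if, for $\lambda,\tilde\lambda$
in a neighborhood of $\bar\lambda$, the function $h(\cdot,\lambda)$ is
pseudo-Lipschitz of order $p$ and
\begin{equation}\label{eq:unif}
 \|h(\zeta,\lambda)-h(\zeta,\tilde\lambda)\|
 \le L(1+\|\zeta\|)\|\lambda-\tilde\lambda\|.
\end{equation}
``Uniformly Lipschitz'' is the case $p=1$.

View a fixed number of vectors in $\R^N$ as an array $\boldsymbol\zeta$
with rows $\zeta_1,\dots,\zeta_N$. We write $\boldsymbol\zeta\PL Y$ if
$\E\|Y\|^2<\infty$ and $\avg{h(\boldsymbol\zeta)}\to\E h(Y)$ for all
pseudo-Lipschitz $h$ of order $2$. We use the textbook fact
\cite[Definition~6.8 and Theorem~6.9]{Vil} that the following are
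equivalent:
\begin{enumerate}[(a)]
\item the empirical law of the rows converges weakly to the law of $Y$, and
its second moment converges to $\E\|Y\|^2<\infty$;
\item $\avg{h(\boldsymbol\zeta)}\to\E h(Y)$ for every continuous $h$ of at
most quadratic growth.
\end{enumerate}
The convergence $\PL$ implies (a) and follows from (b), so it is equivalent
to both. If $\boldsymbol\zeta\PL Y$ almost surely, then the following hold
almost surely.
\begin{enumerate}
\item[(E1)] $F(\boldsymbol\zeta)\PL F(Y)$ for continuous $F$ of at most
linear growth.
\item[(E2)] $\tilde{\boldsymbol\zeta}\PL Y$ if
$\tilde{\boldsymbol\zeta}\approx\boldsymbol\zeta$ column by column.
\item[(E3)] $(\boldsymbol\zeta,\bz)\PL(Y,Z)$ if, for each $N$,
$\bz\sim\Norm(\mathbf0,\sigma^2\bI_N)$ is independent of
$\boldsymbol\zeta$. Here $Z\sim\Norm(0,\sigma^2)$ is independent of $Y$.
\end{enumerate}
Property (E1) follows from (b). Property (E2) follows from the
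pseudo-Lipschitz bound and the Cauchy--Schwarz inequality. For (E3), let $h$
be bounded and Lipschitz, and put $\bar h(\zeta)=\E h(\zeta,Z)$. Hoeffding's
inequality given $\boldsymbol\zeta$, with the Borel--Cantelli lemma, shows
that $\avg{h(\boldsymbol\zeta,\bz)}-\avg{\bar h(\boldsymbol\zeta)}\to0$.
Also $\avg{\bar h(\boldsymbol\zeta)}\to\E h(Y,Z)$. Countably many such $h$
determine weak convergence. Finally, $\avg{\bz,\bz}\to\sigma^2$ by the
chi-squared tail bound and Borel--Cantelli, so (a) holds.

\section{Proof of Theorem~\ref{thm:couple}}\label{app:couple}

\begin{lemma}\label{lem:one}
Let $N\ge2$ and fix a unit vector $\ba$. Let $\bW$ be Haar, and let
$\bz'\sim\Norm(\mathbf0,\bI_N)$ be independent of $\bW$. Put
\[
 \bz=\|\bz'\|\,\bW\ba,\qquad
 \bH=\bI-2\,\frac{(\bz-\bz')(\bz-\bz')\T}{\|\bz-\bz'\|^2},
\]
so that $\bH$ is the reflection exchanging $\bz$ and $\bz'$. Then
$\bz\sim\Norm(\mathbf0,\bI_N)$ is independent of $\bz'/\|\bz'\|$, and
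$\bH\bW$ is Haar and independent of $\bz$.
\end{lemma}

\begin{proof}
The length $\|\bz'\|$ and the directions $\bz'/\|\bz'\|$ and $\bW\ba$ are
independent, and both directions are uniform. This proves the first claim,
and shows that $\bz\ne\bz'$ almost surely.

Let $\bO$ be an independent Haar element of the group of orthogonal
matrices fixing $\ba$, and let $f,h$ be bounded and continuous. If
$\bM\ba=\tilde\bM\ba$ for orthogonal $\bM,\tilde\bM$, then $\bM\T\tilde\bM$
is in that group. Hence $\E f(\bM\bO)=F(\bM\ba)$ for a function $F$ on the
sphere. Replacing $\bW$ by $\bW\bO$ preserves the law of $(\bW,\bz')$ and
changes neither $\bz$ nor $\bH$. Since $\bH\bW\ba=\bz'/\|\bz'\|$,
\[
 \E[f(\bH\bW)h(\bz)]=\E[f(\bH\bW\bO)h(\bz)]
 =\E\big[F(\bz'/\|\bz'\|)\,h(\bz)\big]=\E F(\bW\ba)\;\E h(\bz).
\]
It remains to note that $\E F(\bW\ba)=\E f(\bW\bO)=\E f(\bW)$.
\end{proof}

\paragraph*{Constructing the sample}
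Put $\bW_0=\bV$, and adjoin standard Gaussian vectors
$\bz_1',\dots,\bz_m'$ independent of each other and of everything else.
Suppose that $\bW_{t-1}$ is Haar and independent of
$(\omega,\bz_1,\dots,\bz_{t-1})$. If $t$ is forward, define
\begin{equation}\label{eq:constr}
 \bz_t=\|\bz_t'\|\,\bW_{t-1}\frac{\ba_t}{\|\ba_t\|},\qquad
 \bW_t=\bH_t\bW_{t-1},
\end{equation}
where $\bH_t$ is the reflection exchanging $\bz_t$ and $\bz_t'$. (If
$\ba_t=\mathbf0$, use a fixed unit vector as its direction.) If $t$ is
transposed, use the same formulas with $\bb_t,\bW_{t-1}\T,\bW_t\T$ in place
of $\ba_t,\bW_{t-1},\bW_t$.

Apply Lemma~\ref{lem:one} with $(\omega,\bz_1,\dots,\bz_{t-1})$ held fixed.
It shows that $\bz_t$ is standard Gaussian, that $\bW_t$ is Haar, and that
they are independent of each other and of
$(\omega,\bz_1,\dots,\bz_{t-1})$. By induction, $\bz_1,\dots,\bz_m$ is a
Gaussian sample. In particular, \eqref{eq:on} holds for it.

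\paragraph*{Undoing the reflections}
We prove, for $j=m,m-1,\dots,0$, that
\begin{equation}\label{eq:back}
 \bW_j\ba_t\approx\bb_t\qquad\text{for all } t>j.
\end{equation}
The case $j=m$ is empty, and the case $j=0$ is the theorem. Assume
\eqref{eq:back} for some $j\ge1$. The relation $\bW\ba\approx\bb$ is
equivalent to $\bW\T\bb\approx\ba$, so by symmetry we may suppose that $j$
is forward.

We have $\|\bz_j'\|=\|\bz_j\|=\|\bb_j\|$, so $\|\bz_j'\|/\|\ba_j\|\to1$ by
\eqref{eq:on}. Thus \eqref{eq:constr} gives
\[
 \bW_{j-1}\ba_j\approx\bz_j=\bb_j,\qquad \bW_j\ba_j\approx\bz_j'.
\]
The first relation is the required statement for $t=j$. For $t>j$, the
second relation and \eqref{eq:back} give
\begin{equation}\label{eq:key}
 \avg{\bz_j-\bz_j',\bb_t}
 =\avg{\bb_j,\bb_t}-\avg{\bW_j\ba_j,\bW_j\ba_t}+o(1)
 =\avg{\bb_j,\bb_t}-\avg{\ba_j,\ba_t}+o(1)\to0 .
\end{equation}
By Lemma~\ref{lem:one}, $\bz_j\T\bz_j'/\|\bz_j'\|\sim\Norm(0,1)$, so this
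variable is $o(\sqrt N)$ almost surely by Borel--Cantelli. Hence
$\|\bz_j-\bz_j'\|^2/N\to2$. Together with \eqref{eq:key} and the formula for
$\bH_j$, this shows that $\bH_j\bb_t\approx\bb_t$. Therefore
\[
 \bW_{j-1}\ba_t=\bH_j\bW_j\ba_t\approx\bH_j\bb_t\approx\bb_t ,
\]
which completes the induction. \hfill$\square$

\section{Proof of Theorem~\ref{thm:se}}\label{app:se}

It suffices to treat the iterations $k\le K$ for an arbitrary fixed $K$.

We first record the regularity shared by the two halves of an iteration.
Write $\zeta=(p,x)$ for $i=1$ and $\zeta=(q,\xi,s)$ for $i=2$, and regard
$\phi_1$ as a function of $\zeta$ through $x+p$. At
$\bar\lambda=\bar\lambda_{ik}$:
\begin{enumerate}
\item[(R1)] $f_i$, $f_i'$ and $\phi_i$ are continuous in $\zeta$. Moreover,
$f_i$ has at most linear growth, $f_i'$ is bounded, and $\phi_i$ has at
most quadratic growth.
\item[(R2)] If $\Delta h=h(\zeta,\lambda)-h(\zeta,\bar\lambda)$, then
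$|\Delta f_i|^2+|\Delta f_i'|+\|\Delta\phi_i\|\le
\varepsilon(\lambda)(1+\|\zeta\|^2)$, where $\varepsilon(\lambda)\to0$ as
$\lambda\to\bar\lambda$.
\end{enumerate}
For $i=1$ these follow from (iii), (iv) and \eqref{eq:unif}. For $i=2$ they
follow from \eqref{eq:f2}, because $d$ and $e$ are bounded in $s$ and
converge uniformly in $s$ as $\lambda\to\bar\lambda$. To see the uniformity,
note that $(\bar\theta s^2+\bar\gamma)/(\theta s^2+\gamma)$ lies between
$\bar\theta/\theta$ and $\bar\gamma/\gamma$.

\subsection{The Scalar Model}

Let $X^0,P_0,S,\Xi,Z_1,Z_2,\dots$ be independent, with $Z_t\sim\Norm(0,1)$.
An \emph{input variable} is a specified continuous function, of at most
linear growth, of $X^0$, $P_0$ and finitely many $Z_t$. An \emph{output
variable} is defined likewise with $(S,\Xi)$ in place of $(X^0,P_0)$.

Starting from empty lists, we build output variables $A_1,A_2,\dots$ and
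input variables $B_1,B_2,\dots$, each list orthonormal in $L^2$. In the
$t$th pair either $B_t=Z_t$ (forward) or $A_t=Z_t$ (transposed), and the
other member involves no $Z_j$ with $j\ge t$.

Suppose that $P_k$ has variance $\tau_{1k}$ and is a linear combination of
$P_0$ and the $Z_t$ used so far. This is true for $k=0$. Define the input
variable
\[
 V_k=\frac{f_1(P_k,X^0,\bar\lambda_{1k})-\bar\alpha_{1k}P_k}
          {1-\bar\alpha_{1k}}.
\]
Stein's lemma states that $\E[G\,h(P)]=\E[GP]\,\E h'(P)$ when $(G,P)$ is a
centered Gaussian pair, possibly singular, and $h$ is $C^1$ with bounded
derivative. Applying it with $X^0$ held fixed gives
$\E[G f_1(P_k,X^0,\bar\lambda_{1k})]=\bar\alpha_{1k}\E[GP_k]$ for $G=Z_t$
and for $G=P_k$. Consequently, by \eqref{eq:se},
\begin{equation}\label{eq:stein}
 \E[Z_tV_k]=0\ \text{ for all }t,\qquad \E V_k^2=\tau_{2k}.
\end{equation}

If $V_k$ is not in the $L^2$ span of the current $B$'s, append a transposed
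pair: $B_t$ is the normalized component of $V_k$ orthogonal to that span,
and $A_t=Z_t$ is the next unused Gaussian. Both lists remain orthonormal.
Whether or not a pair was appended, we can now expand $V_k$ and define $Q_k$
by
\begin{equation}\label{eq:VQ}
 V_k=\sum_t c_tB_t\ \text{ a.s.},\qquad Q_k:=\sum_t c_tA_t,\qquad
 c_t=\E[B_tV_k].
\end{equation}
By \eqref{eq:stein}, $c_t=0$ for every forward $t$. So $Q_k$ is a linear
combination of the $Z_t$, with variance $\sum_tc_t^2=\tau_{2k}$.

Now exchange the roles of the two lists. Stein's lemma with $(\Xi,S)$ held
fixed shows that the output variable
\[
 U_{k+1}=\frac{f_2(Q_k,\Xi,S,\bar\lambda_{2k})-\bar\alpha_{2k}Q_k}
              {1-\bar\alpha_{2k}}
\]
is orthogonal to every $Z_t$ and has second moment $\tau_{1,k+1}$. After
appending a forward pair if $U_{k+1}$ is not in the span of the $A$'s, write
\begin{equation}\label{eq:UP}
 U_{k+1}=\sum_t\tilde c_tA_t\ \text{ a.s.},\qquad
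 P_{k+1}:=\sum_t\tilde c_tB_t .
\end{equation}
Here $\tilde c_t=0$ for every transposed $t$. So $P_{k+1}$ is a linear
combination of the $Z_t$ with variance $\tau_{1,k+1}$, and the construction
continues. After iteration $K$ there are $m\le2K+2$ pairs. The variables
$(P_k,X^0)$ and $(Q_k,\Xi,S)$ have the laws named in
Theorem~\ref{thm:se}.

\subsection{Coupling the Model to the Matrix}

Let $\omega=(\bx^0,\bp_0,\bs,\bxi)$. The vector
$\bxi\sim\Norm(\mathbf0,\theta_2^{-1}\bI)$ is independent of $\bs$. For any
Gaussian sample, \eqref{eq:init}, (E1) and repeated use of (E3) give
\begin{equation}\label{eq:rows}
\begin{aligned}
 (\bx^0,\bp_0,\bz_1,\dots,\bz_m)&\PL(X^0,P_0,Z_1,\dots,Z_m),\\
 (\bs,\bxi,\bz_1,\dots,\bz_m)&\PL(S,\Xi,Z_1,\dots,Z_m).
\end{aligned}
\end{equation}
For an input variable $Y$, let $[Y]\in\R^N$ be the vector obtained by
evaluating its defining function on the rows of the first array. For an
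output variable, use the second array. By (b),
\begin{equation}\label{eq:gram}
 \avg{[Y],[\tilde Y]}\to\E[Y\tilde Y]
\end{equation}
whenever $Y$ and $\tilde Y$ are of the same kind. Thus $\ba_t=[A_t]$ and
$\bb_t=[B_t]$ satisfy the hypotheses of Theorem~\ref{thm:couple}. From now
on we use the sample that it provides, so that $\bV[A_t]\approx[B_t]$.

By \eqref{eq:gram}, a variable $Y$ that vanishes almost surely has
$[Y]\approx\mathbf0$. So \eqref{eq:VQ}, \eqref{eq:UP} and linearity yield
\begin{equation}\label{eq:ideal}
 \bV\T[V_k]\approx[Q_k],\qquad \bV[U_{k+1}]\approx[P_{k+1}]
 \qquad(k\le K).
\end{equation}

\subsection{The Algorithm Follows the Model}

The rest of the argument is deterministic. It takes place on the almost sure
event where \eqref{eq:init2}, \eqref{eq:rows} and \eqref{eq:ideal} hold. We
show by induction that
\begin{equation}\label{eq:ind}
 \bp_k\approx[P_k],\qquad
 (\gamma_{1k},\hat\theta_{1k},\hat\theta_{2k})\to
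 (\bar\gamma_{1k},\bar\theta_{1k},\bar\theta_{2k}).
\end{equation}
For $k=0$ this is $\bp_0=[P_0]$ together with \eqref{eq:init2}.

Assume \eqref{eq:ind}. By (E1) and (E2), $(\bp_k,\bx^0)\PL(P_k,X^0)$. By
(R2), replacing $\lambda_{1k}$ with $\bar\lambda_{1k}$ changes the averages
$\alpha_{1k}$ and $\mu_{1k}$ by $o(1)$. Then (R1) and (b) give
$\alpha_{1k}\to\bar\alpha_{1k}$ and $\mu_{1k}\to\bar\mu_{1k}$. Since
$\bar\alpha_{1k}\in(0,1)$ and $T_1$ is continuous at $\bar\mu_{1k}$, the
quantities $\eta_{1k},\gamma_{2k},\hat\theta_{1,k+1}$ converge to their SE
values. Next, (R2) and the bound on $f_1'$ give
\[
 \hat\bx_{1k}-\bx^0=f_1(\bp_k,\bx^0,\lambda_{1k})
 \approx f_1(\bp_k,\bx^0,\bar\lambda_{1k})
 \approx f_1([P_k],\bx^0,\bar\lambda_{1k}).
\]
With (E1) and (E2), this proves \eqref{eq:c2}. Substituting it into
\eqref{eq:err} and using \eqref{eq:ideal}, we get
\[
 \bq_k\approx\bV\T[V_k]\approx[Q_k].
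\]

This gives \eqref{eq:c3}, again by (E1) and (E2). We also know that
$\lambda_{2k}\to\bar\lambda_{2k}$. Applying (R1), (R2) and (b) to
\eqref{eq:stat2} gives $\alpha_{2k}\to\bar\alpha_{2k}\in(0,1)$ and
$\mu_{2k}\to\bar\mu_{2k}>0$. Hence
$\eta_{2k},\gamma_{1,k+1},\hat\theta_{2,k+1}$ converge to their SE values.
As before,
$f_2(\bq_k,\bxi,\bs,\lambda_{2k})\approx
f_2([Q_k],\bxi,\bs,\bar\lambda_{2k})$, so \eqref{eq:err} and
\eqref{eq:ideal} give
\[
 \bp_{k+1}\approx\bV[U_{k+1}]\approx[P_{k+1}].
\]
This is \eqref{eq:ind} for $k+1$, and \eqref{eq:c1} has been established
along the way. The limits also show that every inverse in
\eqref{eq:in}--\eqref{eq:out} exists for all large $N$. The conclusions
\eqref{eq:c1}--\eqref{eq:c3} do not involve the adjoined variables, so they
hold almost surely on the original probability space. \hfill$\square$

\begin{remark}[Initialization through $\bV$]\label{rem:init}
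Suppose instead that $\bp_0=\bV\bu_0$, with $\bu_0$ deterministic,
$\avg{\bu_0,\bu_0}\to\tau_{10}$ and $\bx^0\PL X^0$. Remove $\bp_0$ from
$\omega$, and remove $\bp_0$ and $P_0$ from \eqref{eq:rows}. If
$\tau_{10}=0$, set $P_0=0$. Otherwise, begin the lists with a forward pair
$(A_1,Z_1)$, where $A_1$ is a new independent centered variable of unit
variance, and set
\[
 [A_1]=\bu_0/\sqrt{\tau_{10}},\qquad P_0=\sqrt{\tau_{10}}\,Z_1 .
\]
Then $A_1$ has coefficient zero in every $Q_k$ and $U_{k+1}$, so it enters no
later formula. Each later $A_t$ is a linear form in $\Xi,Z_1,\dots,Z_m$
whose coefficients are bounded functions of $S$. Given $\bs$, the inner
product $\avg{[A_1],[A_t]}$ is therefore centered Gaussian with variance
$O(1/N)$, and it tends to zero almost surely. So \eqref{eq:on} still holds.
In both cases $\bp_0\approx[P_0]$, and the rest of the proof is unchanged.
\end{remark}

\end{document}
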